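# Hecke operators and the three-term equation: classification and sharp rigidity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fraczek, Mayer and Mühlenbruch proved that the Hilgert–Mayer–Movasati operators satisfy the Hecke relations on period functions of Maass cusp forms for $\Gamma_0(n)$. We extend this to all solutions of the three-term equation and prove two converses. First, every finite-term operator that preserves the equation is a Hecke operator, possibly followed by Bol's operator. Second, a $C^r$ solution with $r>1-\operatorname{Re}s$ that satisfies one Hecke equation at primes not dividing $n$ is holomorphic and lies in a fixed finite-dimensional space. The exponent is sharp. For $\operatorname{Re}s>0$, an eigenfunction with non-Eisenstein eigenvalue is automatically the period function of a Maass cusp form.

## 1. Introduction

### 1.1 Notation

Put $\Gamma(1)=\mathrm{PSL}_2(\mathbb Z)$, $G=\mathrm{PGL}_2(\mathbb Q)$ and $G_{\mathbb R}=\mathrm{PGL}_2(\mathbb R)$. Let $P\subset G$ and $P_{\mathbb R}\subset G_{\mathbb R}$ be the semigroups represented by matrices with nonnegative entries. The letters $\Gamma,\Gamma'$ denote subgroups of finite index in $\Gamma(1)$. We write $\mathbb R_+=(0,\infty)$, $\mathbb C'=\mathbb C\setminus(-\infty,0]$, $e(z)=e^{2\pi iz}$, and
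$$T=\begin{pmatrix}1&1\\0&1\end{pmatrix},\quad T'=\begin{pmatrix}1&0\\1&1\end{pmatrix},\quad S=\begin{pmatrix}0&-1\\1&0\end{pmatrix},\quad M=\begin{pmatrix}0&1\\1&0\end{pmatrix},\quad B_m=\begin{pmatrix}m&0\\0&1\end{pmatrix}.$$

Let $V$ be a complex vector space with a linear right action of $P$. We denote by $\mathrm{FE}(\Gamma,V)$ the space of maps $\phi:\Gamma\backslash\Gamma(1)\to V$ satisfying the *three-term equation*
$$\phi(x)=\phi(xT^{-1})|T+\phi(xT'^{-1})|T'.\tag{1}$$

For $s\in\mathbb C$ put $\sigma=\operatorname{Re}s$ and
$$(f|_sg)(z)=|g'(z)|^sf(gz).$$
With this action we obtain two solution spaces:

* $\mathrm{FE}^\omega_s(\Gamma)$ consists of the solutions on $\mathbb R_+$ that extend holomorphically to $\mathbb C'$.
* $\mathrm{FE}^r_s(\Gamma)$, for non-integral $r>0$, consists of the solutions that are locally of Hölder class $C^r$ on $\mathbb R_+$.

No condition is imposed at $0$ or $\infty$, and both spaces are infinite-dimensional.

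For $\sigma>0$, a *period function* is an analytic solution whose components are $O(1)$ as $z\to0$ and $O(z^{-2\sigma})$ as $z\to\infty$. Period functions for $\Gamma_0(n)$ correspond bijectively to Maass cusp forms with eigenvalue $s(1-s)$ [LZ, DH, Mü2].

### 1.2 Previous results

Hilgert, Mayer and Movasati [HMM] constructed operators $\tilde T_{n,m}$ on the solutions for $\Gamma_0(n)$. The main theorem of Fraczek, Mayer and Mühlenbruch [FMM] states that, on period functions,
$$\tilde T_{n,m}\tilde T_{n,m'}=\tilde T_{n,mm'}\quad\text{if }(m,m')=1,\qquad \tilde T_{n,p}\tilde T_{n,p^k}=\tilde T_{n,p^{k+1}}+c_{p,k}\tilde T_{n,p^{k-1}}.\tag{2}$$
Here $p$ is prime, and $c_{p,k}=0$ if $p\mid n$. If $p\nmid n$, then $c_{p,1}=p+1$ and $c_{p,k}=p$ for $k>1$. Their proof passes through Maass cusp forms. It therefore concerns a finite-dimensional space, which is zero outside a discrete set of $s$.

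For $n=1$, Mühlenbruch [Mü1], building on Choie and Zagier [CZ], obtained the Hecke relations algebraically on all holomorphic solutions.

The basic rigidity theorem is due to Lewis and Zagier [LZ]. For $n=1$ and $\sigma=\frac12$, a real-analytic solution that is $o(1/z)$ at $0$ and $o(1)$ at $\infty$ is a period function. Later versions [DH, BLZ] also impose conditions at the endpoints.

Hecke equations are known to impose rigidity in other settings. Rational period functions with irrational poles are never Hecke eigenfunctions [Ge]. Finite-dimensionality of $\ker(T_p-\lambda)$ on a suitable Banach space is a step in recent work on converse theorems for Dirichlet series [BoLZ].

### 1.3 Results

Let $\mathcal H(\Gamma,\Gamma')$ be the space of finitely supported functions $\kappa:\Gamma\backslash G\to\mathbb C$ that are right $\Gamma'$-invariant. The double cosets form a basis, and multiplication is the usual convolution.

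**Theorem A (realization).** *For every $V$, each $\kappa\in\mathcal H(\Gamma,\Gamma')$ defines a map $H_\kappa:\mathrm{FE}(\Gamma,V)\to\mathrm{FE}(\Gamma',V)$ given by finite sums of slash operators, and $H_{\kappa'}H_\kappa=H_{\kappa\kappa'}$. The operator $\tilde T_{n,m}$ is $H_\kappa$ for the double coset $\kappa=\Gamma_0(n)B_m\Gamma_0(n)$. In particular, (2) holds on all of $\mathrm{FE}(\Gamma_0(n),V)$.*

A *finite-term expression* is a finite sum
$$(E\phi)(z)=\sum_i c_i(z)\,\phi(x_i)^{(j_i)}(h_iz),$$
where $x_i\in\Gamma(1)$, $h_i\in P_{\mathbb R}$, $j_i\ge0$, and the $c_i$ are continuous on $\mathbb R_+$. A *finite-term operator* $D$ from level $\Gamma$ to level $\Gamma'$ is a family of such expressions $(D\phi)(y)=E_y\phi$, indexed by $y\in\Gamma'\backslash\Gamma(1)$. Thus real matrices, variable coefficients and derivatives are all allowed.

**Theorem B (classification).** *Let $s,s'\in\mathbb C$. Suppose that a finite-term operator $D$ maps $\mathrm{FE}^\omega_s(\Gamma)$ to solutions of (1) for $\Gamma'$ with parameter $s'$, and is not zero on this space. Then on this space*
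$$D=\partial^jH_\kappa,\qquad \partial=d/dz,$$
*for a unique $\kappa\in\mathcal H(\Gamma,\Gamma')$. Here either $j=0$ and $s'=s$, or $j\ge1$ and $(s,s')=(\frac{1-j}2,\frac{1+j}2)$. Conversely, all these operators map solutions to solutions.*

Hence, for every $s$, the algebra of finite-term endomorphisms of $\mathrm{FE}^\omega_s(\Gamma)$ is anti-isomorphic to the full Hecke algebra $\mathcal H(\Gamma,\Gamma)$. In particular the $\tilde T_{n,m}$ are linearly independent on $\mathrm{FE}^\omega_s(\Gamma_0(n))$, so (2) is a complete set of relations.

For primes $p\nmid n$ write $T_p=\tilde T_{n,p}$. Call a solution *Hecke torsion* if it is killed by some nonzero polynomial in finitely many of these $T_p$. For example, an eigenfunction of a single $T_p$ is Hecke torsion.

**Theorem C (sharp rigidity).** *Let $n\ge1$ and $s\in\mathbb C$, and let $r>0$ be non-integral.*

1. *If $r>1-\sigma$, the Hecke torsion elements of $\mathrm{FE}^r_s(\Gamma_0(n))$ form a finite-dimensional subspace of $\mathrm{FE}^\omega_s(\Gamma_0(n))$.*
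2. *Suppose that $r>1-\sigma$ and $\sigma>0$. Let $p\nmid n$ be a prime of order $\nu$ modulo $n$. If $\phi\in\mathrm{FE}^r_s(\Gamma_0(n))$ satisfies*
$$T_p\phi=\lambda\phi,\qquad\lambda\notin\{\varepsilon p^s+\varepsilon^{-1}p^{1-s}:\varepsilon^\nu=1\},$$
*then $\phi$ is a period function, and hence comes from a Maass cusp form.*
3. *If $r\le1-\sigma$, the simultaneous eigenfunctions of all $T_p$, $p\nmid n$, span an infinite-dimensional subspace of $\mathrm{FE}^r_s(\Gamma_0(n))$.*

For example, let $\sigma=\frac12$, and let $\psi$ be locally Hölder on $\mathbb R_+$ with exponent greater than $\frac12$. Suppose that
$$\psi(z)=\psi(z+1)+(z+1)^{-2s}\psi\Big(\frac z{z+1}\Big),$$
$$\lambda\psi(z)=2^s\psi(2z)+2^{-s}\psi\Big(\frac z2\Big)+2^{-s}\psi\Big(\frac{z+1}2\Big)+\frac{2^s}{(z+1)^{2s}}\psi\Big(\frac{2z}{z+1}\Big)$$
with $\lambda\ne2^s+2^{1-s}$. Then $\psi$ is the period function of a Maass cusp form for $\mathrm{SL}_2(\mathbb Z)$. So one Hecke equation replaces both the analyticity and the growth hypotheses of Lewis and Zagier. The solution $1-z^{-2s}$ shows that the value $2^s+2^{1-s}$ must be excluded.

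Theorems B and C are the main results. To my knowledge they are new already for the full modular group. Theorem A is an adaptation of Manin's continued fraction trick, in the spirit of the pseudo-measures of [MM].

## 2. Proof of Theorem A

### 2.1 Extension to $G$

Let $J=(-\infty,0)\subset\mathbb P^1(\mathbb R)$. For $g,g_1\in G_{\mathbb R}$ we have
$$g_1J\subset gJ\iff g_1^{-1}g\in P_{\mathbb R}.$$
Partitions of arcs are always finite. Partitions and step functions are considered up to finitely many points.

A *Farey arc* is an arc $xJ$ with $x\in\Gamma(1)$. It determines $x$, and it is partitioned by its two *children* $xT^{-1}J$ and $xT'^{-1}J$. We use the following standard properties of the Farey tessellation.

* The Farey arcs contained in $xJ$ are exactly $xJ$ and its descendants.
* Every rational point of $xJ$ is an endpoint of a descendant.
* Farey arcs form a neighbourhood basis at every irrational point.
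* The complementary arc $x\mathbb R_+=xSJ$ is a Farey arc.

By the last two properties, every arc $gJ$ with $g\in G_{\mathbb R}$ lies in a Farey arc.

Call $\Phi:G\to V$ *additive* if $\Phi(g)=\sum_i\Phi(g_i)|g_i^{-1}g$ whenever the arcs $g_iJ$ partition $gJ$.

**Lemma 1.** *Restriction to $\Gamma(1)$ is a bijection from the left $\Gamma$-invariant additive functions onto $\mathrm{FE}(\Gamma,V)$.*

*Proof.* Equation (1) is additivity for the partition into children, so the restriction is a solution.

Conversely, let $\phi$ be a solution and let $g\in G$. Choose a Farey arc $A\supset gJ$. For large $N$, the arc $gJ$ is partitioned by the $N$-th generation descendants of $A$ that it contains. For any partition of $gJ$ into Farey arcs $x_iJ$, put
$$\Phi(g)=\sum_i\phi(x_i)|x_i^{-1}g.\tag{3}$$
By (1), replacing an arc by its children does not change this sum. Any two partitions can be subdivided in this way to the same generation, so $\Phi$ is well defined. It is $\Gamma$-invariant, and it is additive because partitions can be concatenated. Every additive extension of $\phi$ must satisfy (3). ∎

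From now on the extension is also denoted by $\phi$. Define
$$(H_\kappa\phi)(g)=\sum_{\alpha\in\Gamma\backslash G}\kappa(\alpha)\phi(\alpha g).\tag{4}$$
Left translates of additive functions are additive. Hence (4) is additive, and it is $\Gamma'$-invariant because $\kappa$ is. By (3) it is a finite sum of slash operators. The identity $H_{\kappa'}H_\kappa=H_{\kappa\kappa'}$ follows from the definition of convolution.

### 2.2 The operators $\tilde T_{n,m}$

We recall their definition. For $y\in\Gamma(1)$, let $A_m(y)$ be the unique matrix $\left(\begin{smallmatrix}a&b\\0&d\end{smallmatrix}\right)$ with $0\le b<d$ in $\mathrm{SL}_2(\mathbb Z)B_my$. This matrix and the coset $\Gamma_0(m)y$ determine each other. We use this bijection, which is the relabelling made in [FMM, §4], to index components by cosets.

Put $h_0=A_m(y)$. If $h_j=\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)$ has $b\ne0$, put $h_{j+1}=T^{\lceil d/b\rceil}Sh_j$. By [HMM], all $h_j$ have nonnegative entries, and the sequence ends at a matrix with $b=0$. Then
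$$(\tilde T_{n,m}\phi)(x)=\sum_{y\in\Gamma_0(nm)\backslash\Gamma_0(n)x}\ \sum_j\phi(l_j)|h_j,\tag{5}$$
where the coset $l_j$ is determined by $A_n(l_j)h_j\in\mathrm{SL}_2(\mathbb Z)A_{nm}(y)$.

We have $h_j^{-1}J=(-d/c,-b/a)$. The first of these arcs starts at $-\infty$ and the last ends at $0$. The bottom row of $h_{j+1}$ is the top row of $h_j$, so consecutive arcs are adjacent. Hence they partition $J$.

Therefore the elements $x_j=B_myh_j^{-1}\in\Gamma(1)$ give a Farey partition of $B_myJ$. Since $B_nx_jh_j=B_{nm}y$, we have $l_j=\Gamma_0(n)x_j$. By (3), the inner sum in (5) equals $\phi(B_my)$. Finally,
$$\Gamma_0(n)\cap B_m^{-1}\Gamma_0(n)B_m=\Gamma_0(nm),$$
so (5) is (4) for $\kappa=\Gamma_0(n)B_m\Gamma_0(n)$.

Conjugation by the Fricke involution takes these double cosets to the classical $T(1,m)$. With scalar matrices acting trivially, the latter satisfy (2) in the Hecke ring [Mi, §4.5]. This proves Theorem A. ∎

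### 2.3 Elementary solutions

The following construction is a vector-valued form of one in [LZ]. Let $f(x)$, for $x\in\Gamma\backslash\Gamma(1)$, be functions or distributions on $\mathbb R$ with $f(xT)=f(x)|_sT$. On $\mathbb R_+$ put
$$\phi_f(x)=f(x)-f(xS)|_sS.\tag{6}$$

Regard $|_s$ as pullback of $s$-densities $u(z)|dz|^s$ on $\mathbb P^1(\mathbb R)$. For $\xi=x\infty$, the density $F_\xi=f(x)|_sx^{-1}$ on $\mathbb P^1(\mathbb R)\setminus\{\xi\}$ depends only on $\xi$. For $g\in\Gamma(1)$ we then have
$$\phi_f(g)=(F_{g\infty}-F_{g0})|_sg.\tag{7}$$
By telescoping, $\phi_f$ satisfies (1), and (7) holds for every $g\in G$ of positive determinant. If all $f(x)$ are entire, then $\phi_f\in\mathrm{FE}^\omega_s(\Gamma)$.

## 3. Proof of Theorem B

### 3.1 The symbol

Write a finite-term expression as $E\phi=\sum_iL_i(\phi(x_i)|_sh_i)$, where the $L_i$ are differential operators on $\mathbb R_+$ with continuous coefficients. Define its *symbol* by
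$$\mathfrak s_E(g,t)=\sum_{i:\ \Gamma x_ih_i=\Gamma g,\ \ t\in h_i^{-1}J}L_i\qquad(g\in\Gamma\backslash G_{\mathbb R},\ t\in\mathbb P^1(\mathbb R)).$$
The symbol vanishes for all but finitely many $\Gamma g$. As a function of $t$, it is a step function supported in $J$ whose jumps lie in $g^{-1}\mathbb P^1(\mathbb Q)$.

**Lemma 2.** *$E$ vanishes on $\mathrm{FE}^\omega_s(\Gamma)$ if and only if $\mathfrak s_E=0$.*

*Proof.* Suppose $\mathfrak s_E=0$. Consider the terms belonging to one coset $\Gamma g$, and choose representatives $x_i$ with $x_ih_i=g$. All the arcs $x_iJ$ lie in $gJ$, hence in one Farey arc. Subdivide them to a common generation by (1). This changes neither $E\phi$ nor the symbol. The arcs are now equal or disjoint, so the total coefficient of each arc is a value of the symbol. Hence $E\phi=0$.

Conversely, suppose $E$ vanishes on $\mathrm{FE}^\omega_s(\Gamma)$. For entire $f$, (6) gives
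$$\sum_iL_i\big(f(x_i)|_sh_i-f(x_iS)|_sSh_i\big)=0.$$
The function $f(x)|_sh$ is unchanged under $(x,h)\mapsto(xT^j,T^{-j}h)$. Two pairs are equivalent in this sense exactly when they have the same invariant $(\Gamma xh,h^{-1}\infty)$, because the stabilizer of $\infty$ in $\Gamma(1)$ is $\langle T\rangle$. Collecting equivalent pairs gives
$$\sum_\mu M_\mu\big(f(x_\mu)|_sh_\mu\big)=0.$$
The endpoints of $h_i^{-1}J$ are $h_i^{-1}\infty$ and $(Sh_i)^{-1}\infty$, and the sign of $\det h_i$ depends only on $\Gamma x_ih_i$. So the operators $M_\mu$ are, up to sign, exactly the jumps of the symbol.

Fix a $T$-orbit in $\Gamma\backslash\Gamma(1)$, of length $w$ and with base point $x_0$. For $N\in\mathbb Z$, take $f$ supported on this orbit with $f(x_0)(z)=e(Nz/w)$. The contributing pairs can be written $(x_0,h_\mu)$, with the $h_\mu$ distinct in $\langle T^w\rangle\backslash G_{\mathbb R}$. For $z$ outside a countable set, the numbers $e(h_\mu z/w)$ are distinct. At such a point the identity becomes
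$$\sum_\mu P_\mu(N)\,e(h_\mu z/w)^N=0\qquad(N\in\mathbb Z),$$
where the $P_\mu$ are polynomials. Hence all $P_\mu$ vanish.

If $M_\mu$ had a nonzero coefficient at $z$, the highest such coefficient would give a nonzero leading term of $P_\mu$. Thus $M_\mu=0$ by continuity. So the symbol has no jumps. It vanishes outside $J$, and therefore it is zero. ∎

### 3.2 Invariant differential operators

For a differential operator $L$ from $s$-densities to $s'$-densities, define its pullback by $L^g(u|_sg)=(Lu)|_{s'}g$. *Bol's identity* states that $(\partial^j)^g=\partial^j$ when $(s,s')=(\frac{1-j}2,\frac{1+j}2)$ and $\det g>0$.

We shall use that the pairs (repelling point, attracting point) of hyperbolic elements of a finite-index subgroup of $\Gamma(1)$ are dense in $\mathbb P^1(\mathbb R)^2$. Indeed, by Pell's equation every pair of conjugate real quadratic irrationals occurs.

**Lemma 3.** *Let $\Lambda$ be a nonzero differential operator of order $j$ on $\mathbb P^1(\mathbb R)$, from $s$-densities to $s'$-densities, with continuous coefficients. Suppose it is invariant under a finite-index subgroup of $\Gamma(1)$. Then $s'=s+j$ and $\Lambda$ is a constant multiple of $\partial^j$. If $j\ge1$, then $s=(1-j)/2$.*

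*Proof.* Choose a hyperbolic element of the subgroup such that the leading coefficient of $\Lambda$ is nonzero at both fixed points. In a suitable oriented projective coordinate this element is $z\mapsto\ell z$, with $0<\ell<1$. Write $\Lambda=\sum c_i(z)\partial_z^i$. Invariance means
$$c_i(z)=\ell^{s'-s-i}c_i(\ell z).$$
Taking $i=j$ and $z=0$ gives $\ell^{s'-s-j}=1$. Hence $c_i(z)=\ell^{N(j-i)}c_i(\ell^Nz)$ for all $N$. Letting $N\to\infty$ gives $\Lambda=c\,\partial_z^j$.

In the same way, $\Lambda=c'\partial_w^j$ in the coordinate $w=-1/z$. Comparing leading coefficients on $z>0$ gives $c=c'z^{-2(s'-s-j)}$, so $s'=s+j$. If $j\ge1$, comparing kernels gives
$$\{0,1,\dots,j-1\}=\{-2s,-2s-1,\dots,-2s-j+1\},$$
so $-2s=j-1$. By Bol's identity, $\Lambda=c\,\partial^j$ in the original coordinate as well. ∎

### 3.3 Gluing the symbols

Let $D=(E_y)$ be as in Theorem B, and let $\mathfrak s_y$ be the symbol of $E_y$. For $h\in P$, the expression $(E\phi)|_{s'}h$ has symbol $\mathfrak s_E(gh^{-1},ht)^h$. Applying Lemma 2 to the three-term equation for $D\phi$ gives
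$$\mathfrak s_y(g,t)=\mathfrak s_{yh^{-1}}(gh^{-1},ht)^h\qquad(h\in\{T,T'\},\ t\in h^{-1}J).\tag{8}$$

For $y\in\Gamma(1)$, $\alpha\in\Gamma\backslash G_{\mathbb R}$ and $t\in yJ$, define an operator on the arc $y\mathbb R_+$ by
$$\Lambda_y(\alpha,t)=\mathfrak s_y(\alpha y,y^{-1}t)^{y^{-1}}.$$
These operators have three properties.

**(a)** If $t\in y_1J\subset yJ$, then $\Lambda_{y_1}(\alpha,t)$ restricts to $\Lambda_y(\alpha,t)$ on $y\mathbb R_+$. For children this is (8), and the general case follows by induction.

**(b)** If $z\in y_1\mathbb R_+\cap y_2\mathbb R_+$ is irrational and $t\in y_1J\cap y_2J$, then $\Lambda_{y_1}(\alpha,t)=\Lambda_{y_2}(\alpha,t)$ near $z$. To see this, choose $y$ with $z\in y\mathbb R_+\subset y_1\mathbb R_+\cap y_2\mathbb R_+$ and apply (a).

**(c)** For $\gamma\in\Gamma'$ we have $\Lambda_{\gamma y}(\alpha,\gamma t)^\gamma=\Lambda_y(\alpha\gamma,t)$, since $\mathfrak s_{\gamma y}=\mathfrak s_y$.

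We claim that $\Lambda_y(\alpha,t)$ is independent of $t\in yJ$. Suppose it jumps at $t_0\in yJ$. The jump is an operator that is nonzero at every point of some open arc $U\subset y\mathbb R_+$. Choose a hyperbolic $\gamma\in\Gamma'$ with repelling point $z\in U$ and attracting point in $yJ\setminus\{t_0\}$. The point $z$ is irrational.

By (c), $\Lambda_{\gamma^Ny}(\alpha\gamma^{-N},\cdot)$ has a jump at $\gamma^Nt_0$, and this jump is nonzero at $z$. For large $N$ we have $\gamma^Nt_0\in yJ$. By (b), $\Lambda_y(\alpha\gamma^{-N},\cdot)$ then jumps at $\gamma^Nt_0$ too. These points are distinct, whereas $\mathfrak s_y$ has only finitely many jumps altogether. This contradiction proves the claim.

The argument for (b) now shows that the operators $\Lambda_y(\alpha)$ agree on overlaps at irrational points, and hence everywhere by continuity. They glue to operators $\Lambda(\alpha)$ on $\mathbb P^1(\mathbb R)$ with $\Lambda(\alpha)^\gamma=\Lambda(\alpha\gamma)$ for $\gamma\in\Gamma'$.

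Finitely many arcs $y\mathbb R_+$ cover the circle, so only finitely many $\Lambda(\alpha)$ are nonzero. Each of them is therefore invariant under a finite-index subgroup of $\Gamma'$. At least one is nonzero, by Lemma 2. Lemma 3 now gives the stated restrictions on $(j,s,s')$, and shows that $\Lambda(\alpha)=\kappa(\alpha)\partial^j$ with $\kappa$ finitely supported and right $\Gamma'$-invariant. Thus
$$\mathfrak s_y(\alpha y,t)=\kappa(\alpha)\,1_J(t)\,\partial^j.\tag{9}$$

If $\kappa(\alpha)\ne0$, then (9) jumps at $t=0$, so $\alpha y0\in\mathbb P^1(\mathbb Q)$ for every $y\in\Gamma(1)$. Hence $\alpha\in G$, and $\kappa\in\mathcal H(\Gamma,\Gamma')$.

By (3) and (4), the right side of (9) is the symbol of $\partial^jH_\kappa$. Lemma 2 gives $D=\partial^jH_\kappa$ and the uniqueness of $\kappa$. The converse follows from Theorem A and Bol's identity. ∎

## 4. Proof of Theorem C, parts 1 and 2

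Each solution has an asymptotically periodic part at the cusps. Lewis and Zagier observed this for smooth solutions of level one [LZ, Ch. III]. We show that Hecke torsion forces this part to be constant, and then use a transfer operator to gain regularity.

Let $\Gamma=\Gamma_0(n)$, and consider solutions of class $C^{r_0}$ with $r_0>\max(0,1-\sigma)$. In this section we fix a slightly smaller exponent
$$r=d+\eta,\qquad d\in\mathbb Z_{\ge0},\quad 0<\eta<1,\quad\max(0,1-\sigma)<r<r_0.$$
Note that $2\sigma+r+d=2(\sigma+r)-\eta>1$.

Put $X=\Gamma\backslash\mathrm{PGL}_2(\mathbb Z)$. The bottom row and the determinant identify $X$ with $\mathbb P^1(\mathbb Z/n)\times\{\pm1\}$. For $(m,n)=1$, let $\pi_m$ be the permutation of $X$ induced by $[\xi_1:\xi_2]\mapsto[m\xi_1:\xi_2]$.

Additivity gives $\phi(xM)=\phi(x)|_sM$. So the behaviour at $\infty$ of the functions $\phi(x)$, $x\in X$, also records their behaviour at $0$.

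### 4.1 Germs at infinity

Let $\mathcal E$ be the space of germs at $+\infty$ of the functions $\rho(z)=z^{-2s}u(1/z)$ with $u\in C^r[0,1]$. Taylor expansion of $u$ at $0$ gives
$$\rho(z)=\sum_{j\le d}\frac{u^{(j)}(0)}{j!}z^{-2s-j}+\rho^\flat(z),\qquad\big\|(\rho^\flat)^{(d)}\big\|_{C^\eta[y,y+1]}\ll\|u\|_{C^r}\,y^{-2\sigma-r-d}\quad(y\ge1).\tag{10}$$
To check the bound, let $u^\flat$ be the Taylor remainder. Then $(\rho^\flat)^{(d)}$ is a linear combination of the functions $z^{-2s-d-j}(u^\flat)^{(j)}(1/z)$ with $j\le d$. Now use $|(u^\flat)^{(j)}(t)|\ll\|u\|_{C^r}t^{r-j}$, together with the bound $O(\|u\|_{C^r}y^{-2\eta})$ for the $\eta$-Hölder seminorm of $(u^\flat)^{(d)}(1/z)$ on $[y,y+1]$.

Write $\Delta_hR(z)=R(z+h)-R(z)$. Let $\mathcal N$ be the vector space of germs $R$ such that, for some $k\ge0$, we have $\Delta_h^kR(z)\to0$ as $z\to\infty$ for every $h>0$. We need three facts.

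* A germ belongs to $\mathcal N$ if it or one of its derivatives tends to $0$. In particular, $\mathcal E\subset\mathcal N$ by (10).
* Both $\mathcal E$ and $\mathcal N$ are stable under substitutions $z\mapsto az+c$ with $a>0$.
* A continuous periodic function in $\mathcal N$ is constant. Indeed, $\Delta_h^k$ kills it for every $h$, so its nonconstant Fourier coefficients vanish.

**Lemma 4.** *For a prime $p\nmid n$ and $x\in X$,*
$$(T_p\phi)(x)(z)\equiv p^s\phi(\pi_p^{-1}x)(pz)+p^{-s}\sum_{j=0}^{p-1}\phi(\pi_px)\Big(\frac{z+nj}p\Big)\pmod{\mathcal E}.\tag{11}$$

*Proof.* Let $g,b\in G$, with $bz=az+c$ and $a>0$. We first show that
$$\phi(gb)\equiv\phi(g)|_sb\pmod{\mathcal E}.$$
For $c=0$ equality holds by additivity. For $c>0$, partition $bJ=(-\infty,c)$ into $J$ and $b_1J=(0,c)$. The extra term is $\phi(gb_1)|_sh$ with $h=b_1^{-1}b$. It lies in $\mathcal E$ because $h\infty\in\mathbb R_+$. For $c<0$, apply the previous case to $gb$ and $b^{-1}$.

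The matrices $B_p$ and $\left(\begin{smallmatrix}1&nj\\0&p\end{smallmatrix}\right)$, $0\le j<p$, represent $\Gamma\backslash\Gamma B_p\Gamma$. They also represent the integral matrices of determinant $\pm p$ modulo $\mathrm{GL}_2(\mathbb Z)$ on the left. So as $A$ runs through them, $Ax=x'A'$ with $x'\in\mathrm{PGL}_2(\mathbb Z)$, and $A\mapsto A'$ is a permutation.

Comparing determinants and bottom rows modulo $n$ gives $x'=\pi_p^{-1}x$ in $X$ if $A'=B_p$, and $x'=\pi_px$ otherwise. Now sum the congruences $\phi(x'A')\equiv\phi(x')|_sA'$. ∎

### 4.2 The periodic part

Put $v_x(z)=\phi(x)(z+1)$ for $x\in X$. The partition of $J$ into $T^{-1}J$ and $MT^{-1}J$ gives
$$v_x(z)=v_{xT^{-1}}(z+1)+(z+1)^{-2s}v_{xMT^{-1}}\Big(\frac1{z+1}\Big)\qquad(z>-1).\tag{12}$$
Put $x_l=xT^{1-l}MT^{-1}$ and $\rho_x(z)=z^{-2s}v_x(1/z)$. Since $T^n$ acts trivially on $X$, the sequence $x_l$ has period $n$, and
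$$v_x(z)-v_x(z+n)=\sum_{l=1}^n\rho_{x_l}(z+l).\tag{13}$$

For $a\ne1$ let $Z_a(z)=n^{-a}\zeta(a,z/n)$, where $\zeta$ is the Hurwitz zeta function. Let $Z_1(z)$ be $-1/n$ times the digamma function at $z/n$. Each $Z_a$ is holomorphic on $\mathbb C'$, lies in $\mathcal N$, and satisfies $Z_a(z)-Z_a(z+n)=z^{-a}$.

Let $I$ denote integration from $0$. For any $v\in C^r[0,1]^X$ and $z\ge0$, define
$$(\mathcal Lv)_x(z)=\sum_{j\le d}\sum_{l=1}^n\frac{v_{x_l}^{(j)}(0)}{j!}Z_{2s+j}(z+l)+I^d\sum_{l\ge1}(\rho_{x_l}^\flat)^{(d)}(z+l).\tag{14}$$
This is a regularization, defined for every $s$, of Mayer's transfer operator [Ma, CM]. By (10), the series converges locally in $C^\eta$, the operator $\mathcal L$ is bounded on $C^r[0,1]^X$, and $(\mathcal Lv)_x\in\mathcal N$.

The difference $(\mathcal Lv)_x(z)-(\mathcal Lv)_x(z+n)$ has the same $d$-th derivative as the right side of (13). Hence, if $v$ comes from a solution,
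$$v_x(z)=(\mathcal Lv)_x(z)+\Pi_x(z)+Q_x(z+1)\qquad(z\ge0),\tag{15}$$
where $\Pi_x$ is a polynomial of degree at most $d$, and $Q_x$ is an $n$-periodic $C^r$ function of mean zero.

Thus $\phi(x)\equiv Q_x\pmod{\mathcal N}$, and this congruence determines $Q_x$. Call $\phi$ *tame* if all $Q_x$ vanish.

**Lemma 5.** *Each $T_p$ preserves tame solutions, and every Hecke torsion solution is tame.*

*Proof.* For $N\ne0$, let $W_\phi(x,N)$ be the Fourier coefficient of $e(Nz/n)$ in $Q_x$. Then $W_\phi(x,N)=O(|N|^{-r})$. By (11),
$$W_{T_p\phi}(x,N)=p^sW_\phi(\pi_p^{-1}x,N/p)+p^{1-s}W_\phi(\pi_px,pN),\tag{16}$$
where the first term is zero if $p\nmid N$. This proves the first assertion.

Suppose that $F(T_{p_1},\dots,T_{p_k})\phi=0$ for a polynomial $F\ne0$. Fix $x\in X$ and $N\ne0$ prime to all the $p_i$. For $m=\prod p_i^{a_i}$ put
$$b(m)=m^{1/2-s}W_\phi(\pi_mx,mN).$$
Since $\sigma+r>1$, we have $b(m)=O(m^{-1/2})$. So the series
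$$\Theta(t_1,\dots,t_k)=\sum_{a_1,\dots,a_k\ge0}b\Big(\prod_ip_i^{a_i}\Big)\prod_i\sin\big((a_i+1)t_i\big)$$
converges absolutely and uniformly.

By (16), the operator $T_{p_i}$ replaces $b(m)$ by $\sqrt{p_i}\,\big(b(m/p_i)+b(mp_i)\big)$, where $b(m/p_i)=0$ if $p_i\nmid m$. It therefore multiplies $\Theta$ by $2\sqrt{p_i}\cos t_i$. Hence
$$F(2\sqrt{p_1}\cos t_1,\dots,2\sqrt{p_k}\cos t_k)\,\Theta=0.$$
The first factor is nonzero on a dense set, so $\Theta=0$ and $b=0$. Varying $x$ and $N$ shows that $W_\phi=0$. ∎

### 4.3 Regularity of tame solutions

Let $\mathcal B$ be the closure of the polynomials in $C^r[0,1]^X$. It contains $C^{r_0}[0,1]^X$. Let $\mathcal B_\omega$ be the Banach space of $X$-tuples of bounded holomorphic functions on the disc $|z-1|<\frac32$. It is a dense subspace of $\mathcal B$. Put $\theta_l(z)=1/(z+l)$.

**Lemma 6.** *The operator $1-\mathcal L$ is Fredholm of index $0$ on both $\mathcal B_\omega$ and $\mathcal B$. If $v\in\mathcal B$ and $(1-\mathcal L)v\in\mathcal B_\omega$, then $v\in\mathcal B_\omega$.*

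*Proof.* The maps $\theta_l$ send a slightly larger disc into one compact subset of $|z-1|<\frac32$. For holomorphic $v$, the $l$-th term of the series in (14) is $O(l^{-2\sigma-2d-1})$, which is summable. By Montel's theorem, $\mathcal L$ is a compact operator on $\mathcal B_\omega$. Since $\mathcal L$ preserves $\mathcal B_\omega$, it also preserves $\mathcal B$.

On $\mathcal B$ we estimate the norm $\|\cdot\|_e$ modulo compact operators, by the standard method for expanding maps (cf. [Ru]). Put $(C_lv)_x=v_{x_l}|_s\theta_l$. By (10) and (14), $\mathcal L$ is the sum of a finite-rank operator and an absolutely convergent series $\sum_l\mathcal L_l$, where each $\mathcal L_l-C_l$ has finite rank. Therefore
$$\|\mathcal L^N\|_e\le\sum_{l_1,\dots,l_N}\|C_{l_1}\cdots C_{l_N}\|_e.$$
Up to a permutation of components, each product is $v\mapsto v|_s\theta$, where $\theta$ is an inverse branch of the $N$-th iterate of the Gauss map. We have $|\theta'(z)|=(q'z+q)^{-2}$ with $0\le q'\le q$.

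Subtract from $v$ its Taylor polynomial of degree $d$ at $\theta(0)$. This changes the operator by one of finite rank. On $\theta([0,1])$, the $j$-th derivative of the remainder is $O(q^{-2(r-j)}\|v\|)$ for $j\le d$. On $[0,1]$, every derivative of $\theta$ of positive order is $O(q^{-2})$, while $|\theta'|^s$ and its derivatives are $O(q^{-2\sigma})$. The chain and product rules give
$$\|C_{l_1}\cdots C_{l_N}\|_e\le Cq^{-2(\sigma+r)},$$
with $C$ depending only on $s$ and $r$.

For fixed $N$, the intervals $\theta([0,1])$ have disjoint interiors and lengths at least $1/(2q^2)$. Hence $\sum q^{-2}\le2$. Also $\min q\to\infty$ as $N\to\infty$. Since $\sigma+r>1$, it follows that $\|\mathcal L^N\|_e\to0$. So $1-t\mathcal L$ is Fredholm for $0\le t\le1$, and its index is $0$.

The kernel of $1-\mathcal L$ on $\mathcal B_\omega$ is contained in its kernel on $\mathcal B$. By density, the cokernel on $\mathcal B_\omega$ maps onto the cokernel on $\mathcal B$. Both indices are $0$, so both maps are bijective. This gives the last assertion. ∎

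**Lemma 7.** *The tame solutions form a finite-dimensional subspace of $\mathrm{FE}^\omega_s(\Gamma)$.*

*Proof.* For tame $\phi$, (15) reads $(1-\mathcal L)v=\Pi$, with $\deg\Pi_x\le d$. By Lemma 6, the restrictions $v|_{[0,1]}$ lie in a finite-dimensional subspace of $\mathcal B_\omega$. We continue them to $\Omega=\mathbb C\setminus(-\infty,-1]$, by a variant of the bootstrapping in [LZ].

Let $\Omega_R$ be the open $R$-neighbourhood of the geodesic segment $[0,1]$ in the hyperbolic metric of $\Omega$. It is simply connected. Suppose that $v|_{[0,1]}$ extends holomorphically to $\Omega_R$, as it does for small $R$.

Each $\theta_l$ maps $[0,1]$ into itself and maps $\Omega$ into the proper subdomain $\mathbb C'$. By the Schwarz–Pick lemma, $\theta_l(\overline{\Omega_R})\subset\Omega_R$. Moreover $\theta_l\to0$ locally uniformly. So for some $R'>R$, all the sets $\theta_l(\Omega_{R'})$ lie in one compact subset of $\Omega_R$. The formula $v=\mathcal Lv+\Pi$ then extends $v$ to $\Omega_{R'}$. The admissible $R$ therefore have no finite supremum, and $v|_{[0,1]}$ extends to $\Omega$.

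By (15), the extension agrees with the original $v$ on $[0,\infty)$. It therefore satisfies (12), by the identity theorem. Equation (12) expresses values on $(-1,0)$ through values on $(0,\infty)$, so the two functions agree on $(-1,\infty)$. Thus $\phi$ is holomorphic on $\mathbb C'$ and is determined by $v|_{[0,1]}$. ∎

### 4.4 Conclusion

*Proof of part 1.* By Lemma 5, Hecke torsion solutions are tame. Conversely, the tame solutions form a finite-dimensional $T_p$-stable space, so they are Hecke torsion. Lemma 7 completes the proof. ∎

*Proof of part 2.* The solution $\phi$ is tame and holomorphic. Since $\sigma>0$, we may choose $r<1$, so that $d=0$. By analyticity, $\rho_x^\flat(z)=O(z^{-2\sigma-1})$. Formula (15) and the asymptotics of $Z_{2s}$ give
$$\phi(x)(z)=a(x)z^{1-2s}+c(x)+O(z^{-2\sigma})\qquad(z\to\infty,\ x\in X),$$
with $z^{1-2s}$ replaced by $\log z$ if $s=\frac12$. The coefficients of such an expansion are unique.

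Elements of $\mathcal E$ are $O(z^{-2\sigma})$, so (11) gives
$$\lambda a(x)=p^{1-s}a(\pi_p^{-1}x)+p^sa(\pi_px).$$
Since $\pi_p^\nu=1$, the hypothesis on $\lambda$ forces $a=0$. Then (11) gives
$$\lambda c(x)=p^sc(\pi_p^{-1}x)+p^{1-s}c(\pi_px),$$
so $c=0$ as well. Hence $\phi(x)(z)=O(z^{-2\sigma})$ as $z\to\infty$. Finally, $\phi(x)(z)=z^{-2s}\phi(xM)(1/z)=O(1)$ as $z\to0$. ∎

## 5. Sharpness: proof of Theorem C, part 3

Let $r=d+\eta\le1-\sigma$, with $d\in\mathbb Z_{\ge0}$ and $0<\eta<1$. A solution of level one is also a solution of level $n$, and $T_p$ acts on it in the same way when $p\nmid n$. So it suffices to treat $n=1$.

Let $F(\tau)=\sum a_Ne(N\tau)$ be a normalized cuspidal Hecke eigenform of weight $2k$ for $\mathrm{SL}_2(\mathbb Z)$. On the upper half-plane define
$$f(z)=\int_0^\infty F(z+it)\,t^{k-s-1}dt=\frac{\Gamma(k-s)}{(2\pi)^{k-s}}\sum_{N\ge1}a_NN^{s-k}e(Nz),$$
$$\psi_F(z)=f(z)-z^{-2s}f(-1/z).$$
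The function $f$ has a periodic distribution as its boundary value. The boundary value of $\psi_F$ on $\mathbb R_+$ is the distributional solution $\phi_f$ of §2.3.

**Eigenvalues.** Let $A$ run over the upper triangular representatives of $\Gamma(1)\backslash\Gamma(1)B_p\Gamma(1)$. The identity $a_{pN}+p^{2k-1}a_{N/p}=a_pa_N$ gives
$$\sum_Af|_sA=p^{1-k}a_pf.$$
In (7), the term $F_{g\infty}|_sg$ depends only on $\Gamma(1)g$, and it equals $f|_sA$ for $g=A$. Also $F_{g0}|_sg=(F_{gS\infty}|_sgS)|_sS$, and right multiplication by $S$ permutes the cosets. Summing (7) over the cosets gives
$$T_p\phi_f=p^{1-k}a_p\,\phi_f.$$

**Regularity.** We use the cancellation behind the approximate functional equations of [CPR, Pa]. Fix $z_0>0$ and a small $\delta>0$, and let $z$ be a point of the upper half-plane near $z_0$. For $w=-1/z$, write
$$f(w)=\int_w^{i\infty}F(\tau)\Big(\frac{\tau-w}i\Big)^{k-s-1}\frac{d\tau}i.$$
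Integrate first along $\tau=-1/(z+it)$ for $0\le t\le\delta$, and then vertically. This is permitted because $(\tau-w)/i=t/(z(z+it))$ has positive real part for $0<t\le\delta$. The modularity of $F$ gives
$$\psi_F(z)=\int_0^\delta F(z+it)\,t^{k-s-1}\Big[1-\Big(1+\frac{it}z\Big)^{k+s-1}\Big]dt+R(z),$$
where $R$ is holomorphic in a full neighbourhood of $z_0$.

The bracket and all its $z$-derivatives are $O(t)$. Hecke's bound and Cauchy's estimate give $F^{(j)}(\tau)\ll(\operatorname{Im}\tau)^{-k-j}$. Put $y=\operatorname{Im}z$. Since $-\sigma\ge r-1$,
$$\psi_F^{(d+1)}(z)\ll1+\int_0^\delta(y+t)^{-k-d-1}t^{k+r-1}dt\ll y^{\eta-1}.$$
Integrate this bound along paths that go up a distance $h$, across a distance $h$, and down again. It follows that $\psi_F^{(d)}$ is $\eta$-Hölder up to the boundary near $z_0$. Hence $\phi_f\in\mathrm{FE}^r_s(\Gamma(1))$.

**Nonvanishing.** Suppose $\phi_f=0$. Then $\psi_F=0$ by the reflection principle, so $f(iy)$ decays faster than any power at both $0$ and $\infty$. Its Mellin transform is a nonzero constant times
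$$(2\pi)^{-u}\Gamma(u)L(F,u+k-s),$$
and this function must then be entire. So $L(F,k-s-j)=0$ for every integer $j\ge0$.

Choose $j$ such that $w=k-s-j$ satisfies $0<\operatorname{Re}w\le1$. Since $k\ge6$, the point $2k-w$ lies in the region of absolute convergence of the Euler product. The functional equation then gives $L(F,w)\ne0$, a contradiction.

Distinct normalized eigenforms of weight $2k$ have distinct systems of eigenvalues, so they give linearly independent eigenfunctions in $\mathrm{FE}^r_s(\Gamma(1))$. Their number tends to infinity with $k$. ∎
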